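\documentclass[11pt]{article}
\usepackage[left=0.9in,right=0.9in,top=1in,bottom=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\ud{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\surf}{surf}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{{\mathbb R}_+}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\hyp}{{}_2F_1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
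\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{problem}{Open problem}

\title{Exact mean volume and quermassintegrals of the convex hull\\ of Brownian motion in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give exact formulae for the expected volume and surface area of the convex hull of Brownian motion in hyperbolic space of every dimension. This solves a problem of Bhattacharjee, Versendaal and Wade. The expected volume turns out to be the convolution, in time, of the expected surface area with the mean of an elementary function of the radial process. At an independent exponential time we evaluate the expectations of all the quermassintegrals, in terms of gamma functions and at most one integral against the Green function. The large-time growth rates follow explicitly: in dimension three, for instance, the expected volume is asymptotic to $(\pi^3/4-2\pi)t$. The proofs rest on an exact correspondence between hyperbolic and Euclidean absorption probabilities.
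\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Hyperbolic Brownian motion}

Fix $d \geq 2$, and let $\HH^d$ be $d$-dimensional hyperbolic space of curvature $-1$, with distance $d_\HH$ and origin $o$. Let $B = (B_t)_{t \in \RP}$ be the diffusion on $\HH^d$ with $B_0 = o$ and generator $\frac12 \Delta$, where $\Delta$ is the Laplace--Beltrami operator. Its \emph{radial process} $R_t := d_\HH(o,B_t)$ solves
\[ \ud R_t = \nu \coth R_t \ud t + \ud W^R_t, \text{ where } \nu := \frac{d-1}{2}, \]
and $W^R$ is a real Brownian motion. We write $\omega_m := 2\pi^{m/2}/\Gamma(m/2)$ and $\kappa_m := \omega_m/m$ for the surface area and volume of the unit ball in $\RR^m$. For $\lambda \geq 0$, set
\begin{equation}
\label{eq:ab}
a := \frac{\sqrt{\nu^2+2\lambda}-\nu}{2}, \quad b := \frac{\sqrt{\nu^2+2\lambda}+\nu}{2}, \quad C_\lambda := \frac{\Gamma(a+1)}{\Gamma(b)},
\end{equation}
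so that $b-a=\nu$ and $2ab=\lambda$. The law of $R_t$ is encoded by the \emph{Green function} $G_\lambda$, through
\begin{equation}
\label{eq:green-def}
\int_0^\infty \ee^{-\lambda t} \EE \phi(R_t) \ud t = \omega_d \int_0^\infty \phi(r) G_\lambda(r) \sinh^{d-1} r \ud r, \text{ for measurable } \phi \geq 0.
\end{equation}
This function is classical (see \S\ref{sec:green}), and we use it in the form
\begin{equation}
\label{eq:green}
G_\lambda(r) = \frac{\Gamma(b+\frac12)}{2\pi^{d/2}\Gamma(a+1)} \, g_{a,b}(\sinh r) \cosh r, \text{ where } g_{a,b}(\sigma) := \int_0^1 \frac{v^a (1-v)^{b-1}}{(\sigma^2+v)^{b+1/2}} \ud v .
\end{equation}

\subsection{The convex hull and its volume}

Let $\Hh_t := \conv B[0,t]$ be the geodesic convex hull of the path up to time $t$. It is compact, and for $t>0$ it has non-empty interior, a.s. We study its hyperbolic volume $V_t := \vol \Hh_t$ and surface area $S_t := \surf \Hh_t$. For Brownian motion in $\RR^d$, Eldan~\cite{eldan} showed that the corresponding quantities satisfy
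\begin{equation}
\label{eq:eldan}
\EE V_t^{\mathrm E} = \frac{\kappa_d \, (t/2)^{d/2}}{\Gamma(1+d/2)}, \quad \text{ and } \quad \EE S_t^{\mathrm E} = \frac{\omega_d \, (t/2)^\nu}{\Gamma(1+\nu)} ;
\end{equation}
see also~\cite{kz}. In $\HH^d$ there is no scaling relation and increments do not commute, and the existing formulae are confined to $d=2$. Bhattacharjee, Versendaal and Wade~\cite{bvw} expressed the expected perimeter through the $d=2$ case of the exponential functional
\begin{equation}
\label{eq:clock}
\Ee_t := \int_0^t \exp ( 2W_s - 2\nu s ) \ud s,
\end{equation}
where $W$ is a real Brownian motion, and showed that it is asymptotic to $2t$. Bolotin~\cite{bolotin} recently obtained the expected area, asymptotic to $4t/\pi$, by means of the Gauss--Bonnet theorem. The last open problem of~\cite{bvw} asks for the asymptotics of $\EE V_t$ and $\EE S_t$ when $d \geq 3$, exact analogues of~\eqref{eq:eldan} being considered there to be out of reach.

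Our main result supplies these exact analogues. For $j \geq 1$ and $r>0$ define
\begin{equation}
\label{eq:Psi}
\Psi_j(r) := \int_0^r v^{j-2} \sinh v \ud v, \quad \text{ and } \quad \vartheta_d(r) := \frac{\omega_{d-1}}{\omega_d} \cdot \frac{\Psi_d(r)}{\sinh^{d+1} r},
\end{equation}
and note that $\vartheta_d$ is an elementary function. Let $Q_n(z) := 2^{-n-1}\int_{-1}^1 (1-v^2)^n (z-v)^{-n-1} \ud v$, $z>1$, be the Legendre function of the second kind. Throughout, $T_\lambda$ is an exponential random variable of rate $\lambda>0$, independent of everything else.

\begin{theorem}
\label{thm:main}
For every $d \geq 2$ and $t>0$,
\begin{align}
\label{eq:surface}
\EE S_t & = \frac{\omega_d \EE [ (\Ee_t/2)^\nu ]}{\Gamma(1+\nu)} = \frac{2\omega_{d-1}}{(d-1)!} \EE Q_{d-2}(\coth R_t), \\
\label{eq:volume}
\EE V_t & = \int_0^t \EE [ S_{t-s} ] \, \EE [ \vartheta_d(R_s) ] \ud s .
\end{align}
Moreover, for every $\lambda>0$,
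\begin{equation}
\label{eq:exp-time}
\EE S_{T_\lambda} = \frac{2^{2-d}\omega_d C_\lambda^2}{\lambda}, \quad \text{ and } \quad
\frac{\EE V_{T_\lambda}}{\EE S_{T_\lambda}} = \omega_{d-1} \int_0^\infty \frac{G_\lambda(r) \Psi_d(r)}{\sinh^2 r} \ud r .
\end{equation}
\end{theorem}

The asymptotics requested in~\cite{bvw} then take the following form. Let $e_d(u) := \sum_{k \geq 0} u^{d+2k}/(d+2k)!$, which is $\cosh u$ or $\sinh u$ with its Taylor terms of degree less than $d$ removed.

\begin{corollary}
\label{cor:rates}
As $t \to \infty$, we have $t^{-1}\EE S_t \to s_d$ and $t^{-1} \EE V_t \to v_d$, where
\begin{equation}
\label{eq:rates}
s_d = \frac{2^{2-d}\omega_d}{\Gamma(\nu)^2}, \quad v_d = \frac{4\pi^{d/2-1}\Gamma(d/2)}{\Gamma(\nu)^2} J_d, \quad \text{ and } \quad J_d := \int_0^\infty \frac{e_d(u)}{\sinh^d u} \ud u .
\end{equation}
Each $J_d$ is a polynomial in $\pi^2$ with rational coefficients, and $v_d/s_d \sim \sqrt{3}/d^2$ as $d \to \infty$. In particular:
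\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
d & 2 & 3 & 4 & 5 \\ \hline
s_d & 2 & 2\pi & 2\pi & \frac{\pi^2}{3} \\
v_d & \quad \frac{4}{\pi} \quad & \quad \frac{\pi^3}{4} - 2\pi \quad & \quad \frac{8\pi^2}{9}-8 \quad & \quad 2\pi^2 + \frac{\pi^4}{32} - \frac{3\pi^6}{128}
\end{array}
\]
\end{corollary}

Dimension three is especially explicit. Let $\Phi$ be the standard normal distribution function.

\begin{corollary}
\label{cor:three}
Let $d=3$. Then $\EE S_t = 2\pi t$ for all $t>0$, exactly as in $\RR^3$, while
\[
\EE V_t = 2\pi \int_0^\infty \frac{r \cosh r - \sinh r}{\sinh^3 r} \left[ (t-r)\ee^{-r} \Phi \Bigl( \frac{t-r}{\sqrt t} \Bigr) + (t+r) \ee^{r} \Phi \Bigl( - \frac{t+r}{\sqrt t} \Bigr) \right] \ud r .
\]
With $\mu := \sqrt{1+2\lambda}$, we also have $\EE V_{T_\lambda} = (\pi/\lambda) \bigl( 1 - \mu + 2\mu^2 \sum_{k \geq 1} (\mu+2k)^{-2} \bigr)$.
\end{corollary}

\begin{remark}
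For $d=2$, the formulae for $\EE S_t$ and $\EE S_{T_\lambda}$ reduce to those of~\cite{bvw}, and~\eqref{eq:exp-time} gives $\EE V_{T_1} = \pi^3/4-2\pi$. This value and that of $v_2$ agree with~\cite{bolotin}. The planar convolution identity of~\cite{bolotin}, which convolves the derivative of the expected perimeter with itself, is a different one from~\eqref{eq:volume}.
\end{remark}

Volume and surface area belong to a family of $d$ functionals, and we can treat all of them. By a \emph{flat} we mean a complete totally geodesic submanifold of $\HH^d$ (possibly a point). For $1 \leq j \leq d$ and compact convex $K$, let $U_j(K)$ be the invariant measure of the set of flats of codimension $j$ that meet $K$, normalized as in \S\ref{sec:crofton}. Up to constants, these are the hyperbolic \emph{quermassintegrals}~\cite{santalo,solanes}. In particular, $U_d$ is volume and $U_{d-1}$ is a multiple of surface area.

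Set $\psi_j(\sigma) := \sigma^{-j} \Psi_j(\arsinh \sigma)$. Equivalently,
\begin{equation}
\label{eq:tau}
\psi_j(\sigma) = \int_0^1 s^{j-1} \tau_j(s\sigma) \ud s, \text{ where } \tau_j(\sigma) := \frac{1}{\sqrt{1+\sigma^2}} \Bigl( \frac{\arsinh \sigma}{\sigma} \Bigr)^{j-2}, \quad \tau_j(0) := 1 .
\end{equation}
Thus $\psi_j$ is bounded on $\RP$, and near $0$ it has an expansion $\sum_{k \geq 0} \psi_{j,k}\sigma^{2k}$ with rational coefficients and $\psi_{j,0}=1/j$. Write $\psi_j^{[n]}(\sigma) := \psi_j(\sigma) - \sum_{k<n} \psi_{j,k}\sigma^{2k}$, and $(x)_k := x(x+1)\cdots(x+k-1)$.

\begin{theorem}
\label{thm:quermass}
Let $1 \leq j \leq d$, and put $c := (d-j-1)/2$ and $n := \lfloor c \rfloor +1$. For every $\lambda>0$,
\begin{equation}
\label{eq:quermass}
\begin{split}
\lambda \EE U_j(\Hh_{T_\lambda}) = {} & 2^{1-j} \omega_j C_\lambda \sum_{k=0}^{n-1} \psi_{j,k} \bigl( \tfrac{j-1}{2} \bigr)_k (-c)_k \frac{\Gamma(b+1-\frac j2-k)}{\Gamma(a+\frac j2+k)} \\
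& + \frac{4\pi^{(d+j-1)/2} C_\lambda^2}{\Gamma(j-1)\Gamma(-c)} \int_0^\infty G_\lambda(r) \, \psi_j^{[n]}(\sinh r) \sinh^{j-2} r \ud r ,
\end{split}
\end{equation}
where the integral term is absent if $j=1$ or if $d-j$ is odd. Moreover, $\lim_{t \to \infty} t^{-1} \EE U_j(\Hh_t)$ exists and equals the right-hand side of~\eqref{eq:quermass} at $\lambda=0$.
\end{theorem}

The geometric facts that we need are collected in \S\ref{sec:geometry}. In \S\ref{sec:hyperboloid} we show that $\Hh_t$ meets a given flat with the same probability that a \emph{Euclidean} Brownian hull, run for time $\Ee_t$, contains a given point. In \S\ref{sec:expectations} we integrate out the random time and prove Theorems~\ref{thm:main} and~\ref{thm:quermass}. The corollaries are proved in \S\ref{sec:asymptotics}, and Appendix~\ref{sec:fourier} derives the Euclidean formula that we use.

\subsection{Discussion and open questions}

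The approach of~\cite{bvw} uses the horizontal coordinate in the half-space model, which is a time-changed Brownian motion in $\RR^{d-1}$. That is enough for the surface area, and~\eqref{eq:surface} is the easier part of Theorem~\ref{thm:main}. To decide whether a \emph{point} lies in $\Hh_t$, however, one needs $d$ coordinates. We obtain them by driving $B$ with $d+1$ real Brownian motions rather than $d$. The calculation is a vector form of the proof by Alili, Dufresne and Yor~\cite{ady} of Bougerol's identity~\cite{bougerol}; for related connections with hyperbolic Brownian motion, see~\cite{ag,jw}. The observation that we add is that this representation preserves absorption events path by path.

Euclidean absorption probabilities were recently determined by Kabluchko, first in the plane~\cite{kab-plane} and then in all dimensions~\cite{kab}, where the functions $e_d$ also appear. We need the same information in Fourier form, and give a direct derivation to keep the paper self-contained. The remaining step is to average over $\Ee_t$. Here a cancellation brings in the Green function of $\HH^d$ and produces the factorization~\eqref{eq:volume}. Our proof of this is analytic.

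\begin{problem}
Find a path decomposition that explains~\eqref{eq:volume}.
\end{problem}

Our results concern expectations, and we do not treat the questions on fluctuations raised in~\cite{bvw}. In positive curvature, the hull can become the whole space in finite time, and the representation of \S\ref{sec:hyperboloid} has no evident counterpart.

\begin{problem}
Is there an analogue of Theorem~\ref{thm:main} for Brownian motion on the sphere?
\end{problem}

\section{Background on hyperbolic geometry}
\label{sec:geometry}

\subsection{Models of hyperbolic space}

We realize $\HH^d$ as the hyperboloid $\{ (z_0,z) : z \in \RR^d, \, z_0 = \sqrt{1+|z|^2} \}$ and use $z$ as a global coordinate. Then $\cosh d_\HH(z,z') = z_0 z_0' - z \cdot z'$, the inverse metric tensor is $\delta_{kl}+z_kz_l$, and the volume element is $z_0^{-1} \ud z$. Hence
\begin{equation}
\label{eq:laplacian}
\Delta = \sum_{k,l=1}^d (\delta_{kl}+z_kz_l) \partial_k \partial_l + d \sum_{k=1}^d z_k \partial_k .
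\end{equation}
The map $z \mapsto z/z_0$ leads to the Beltrami--Klein ball, in which hyperbolic and Euclidean convex hulls coincide.

Let $\Pi_j : \RR^d \to \RR^j$ be projection onto the first $j$ coordinates. Every flat of codimension $j$ can be mapped by an isometry to $F_j := \{ z : \Pi_j z = 0 \}$. Minimizing $z_0z_0' - z \cdot z'$ over $z' \in F_j$ gives
\begin{equation}
\label{eq:distance}
\sinh d_\HH(z,F_j) = | \Pi_j z | .
\end{equation}

\subsection{Hyperbolic Crofton formula}
\label{sec:crofton}

The following facts may be found in~\cite[Ch.~17]{santalo} and~\cite{hht}. The flats of codimension $j$ carry an isometry-invariant measure, unique up to a constant. We normalize it so that its image under $F \mapsto d_\HH(o,F)$ is
\begin{equation}
\label{eq:flat-measure}
\omega_j \sinh^{j-1} r \cosh^{d-j} r \ud r .
\end{equation}
Then $U_d = \vol$, and Crofton's formula states that, for compact convex $K$ with non-empty interior,
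\begin{equation}
\label{eq:crofton}
\surf K = \frac{\omega_d}{\kappa_{d-1}} U_{d-1}(K) .
\end{equation}
The constant can be checked by taking $K$ to be a ball centred at $o$.

\subsection{The Green function}
\label{sec:green}

We briefly verify the form~\eqref{eq:green}. By Euler's integral~\cite[(15.6.1)]{dlmf}, its right-hand side is a multiple of $(\cosh r)^{-2b} \hyp (b,b+\frac12;a+b+1;\cosh^{-2} r)$. This vanishes at infinity, and solves $\Delta G = 2\lambda G$ on $r>0$, as one sees term by term from
\[ \Delta \cosh^{-s} r = s(s-2\nu) \cosh^{-s} r - s(s+1)\cosh^{-s-2} r . \]
As $r \to 0$, the right-hand side of~\eqref{eq:green} is asymptotic to $2r^{2-d}/((d-2)\omega_d)$ if $d \geq 3$, and to $\pi^{-1}\log(1/r)$ if $d=2$. These properties characterize $G_\lambda$. They also show that
\begin{equation}
\label{eq:green-special}
G_0(r) = \frac{2}{\omega_d} \int_r^\infty \frac{\ud u}{\sinh^{d-1} u}, \quad \text{ and, if } d=3, \quad G_\lambda(r) = \frac{\ee^{-r\sqrt{1+2\lambda}}}{2\pi \sinh r} .
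\end{equation}

\section{Hyperbolic Brownian motion on the hyperboloid}
\label{sec:hyperboloid}

\subsection{Overview}

Let $\tW$ be a standard Brownian motion in $\RR^j$, started at $0$ and independent of $\Ee$. Let $K^j_s := \conv \tW[0,s] \subset \RR^j$ be its Euclidean convex hull. The link between the two geometries is as follows.

\begin{theorem}
\label{thm:transfer}
Let $1 \leq j \leq d$ and $t \in \RP$. If $F$ is a flat of codimension $j$, and $x \in \RR^j$ satisfies $|x| = \sinh d_\HH(o,F)$, then
\begin{equation}
\label{eq:transfer}
\PP ( \Hh_t \cap F \neq \emptyset ) = \PP \bigl( x \in K^j_{\Ee_t} \bigr) .
\end{equation}
Consequently,
\begin{equation}
\label{eq:U-euclid}
\EE U_j(\Hh_t) = \EE \int_{K^j_{\Ee_t}} (1+|x|^2)^{(d-j-1)/2} \ud x .
\end{equation}
\end{theorem}

To evaluate~\eqref{eq:U-euclid} we use the next result, which is proved in Appendix~\ref{sec:fourier}. An integral over $\RR^0$ means evaluation at $0$.

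\begin{proposition}
\label{prop:fourier}
Let $j \geq 1$ and $T := T_{1/2}$. For $\xi \in \RR^j$ with $|\xi| = \rho > 0$,
\begin{equation}
\label{eq:fourier}
f_j(\rho) := \EE \int_{K^j_T} \ee^{\ii \xi \cdot x} \ud x = \frac{2}{\rho^j (1+\rho^2)} \int_{\RR^{j-1}} (\rho^2-|y|^2)_+^{1/2} \, \tau_j(|y|) \ud y .
\end{equation}
\end{proposition}

\subsection{Reduction to Euclidean absorption probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Applying an isometry, we may suppose that $F = F_j$ and that the Brownian motion starts from a point $z$ which, by~\eqref{eq:distance}, has $|\Pi_j z| = |x|$. Let $W'$ be a Brownian motion in $\RR^d$, independent of the real Brownian motion $W$ in~\eqref{eq:clock}, and define
\[ Y_s := \exp (W_s - \nu s), \quad X_s := \int_0^s Y_u \ud W'_u, \quad Z_s := \frac{z+X_s}{Y_s} . \]
Since $\nu + \frac12 = \frac d2$, It\^o's formula gives
\[ \ud Z_s = \ud W'_s - Z_s \ud W_s + \tfrac d2 Z_s \ud s . \]
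This equation has Lipschitz coefficients, and by~\eqref{eq:laplacian} its generator is $\frac12\Delta$. So $Z$ is a hyperbolic Brownian motion started from $z$.

Passing to the Beltrami--Klein ball, the hull of $Z[0,t]$ meets $F_j$ if and only if $0$ is a convex combination of finitely many of the vectors $\Pi_j Z_s / \sqrt{1+|Z_s|^2}$, $s \leq t$. This property of a family of vectors is unchanged when each vector is multiplied by its own positive factor. It is therefore equivalent to
\[ 0 \in \conv \{ \Pi_j z + \Pi_j X_s : 0 \leq s \leq t \} . \]
Given $W$, the process $\Pi_j X$ is continuous, centred and Gaussian, with independent increments and covariance matrix $\int_0^s Y_u^2 \ud u = \Ee_s$ times the identity at time $s$. Hence it has the law of $(\tW_{\Ee_s})_{s \in \RP}$. As $\Ee$ is continuous and increasing, the last event has probability $\PP ( -\Pi_j z \in K^j_{\Ee_t} )$, and~\eqref{eq:transfer} follows by rotation invariance.

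Finally, integrate~\eqref{eq:transfer} against~\eqref{eq:flat-measure}. That measure is the image of $(1+|x|^2)^{(d-j-1)/2} \ud x$ under $x \mapsto \arsinh |x|$, so Tonelli's theorem yields~\eqref{eq:U-euclid}.
\end{proof}

\begin{example}[Coverage probabilities]
Together with~\cite{kab}, identity~\eqref{eq:transfer} determines the probability that $\Hh_t$ contains a given point. To illustrate, let $d=2$. By~\cite{kab-plane}, $\PP(x \in K^2_1) = \frac{4}{\pi}\int_0^{\pi/2} \Phi(-|x|/\sin\theta) \ud\theta$. Also $\Ee_\infty$ has the law of the inverse square of a standard normal variable (Dufresne's identity; see~\cite[\S3.3]{bvw}). Thus a point at distance $r>0$ from $o$ is eventually covered by the hull with probability
\[ \frac{4}{\pi^2} \int_0^{\pi/2} \arctan \Bigl( \frac{\sin\theta}{\sinh r} \Bigr) \ud\theta = \frac{8}{\pi^2} \sum_{k=0}^\infty \frac{\ee^{-(2k+1)r}}{(2k+1)^2} . \]
\end{example}

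\subsection{Exponential functionals of Brownian motion}

For $a,b>0$, let $A_{a,b} := \beta_{1,a}/(2\gamma_b)$, where $\beta_{1,a} \sim \mathrm{Beta}(1,a)$ and $\gamma_b \sim \mathrm{Gamma}(b)$ are independent of each other and of $\tW$. Then
\begin{equation}
\label{eq:moments}
\EE \bigl[ A_{a,b}^p \bigr] = \frac{\Gamma(1+p)\Gamma(1+a)\Gamma(b-p)}{2^p \, \Gamma(1+a+p)\Gamma(b)}, \text{ for } -1 < \operatorname{Re} p < b .
\end{equation}
A theorem of Yor~\cite[Ch.~6, Theorem~1]{yor} states that, for $\lambda>0$ and $a,b$ as in~\eqref{eq:ab},
\begin{equation}
\label{eq:yor}
\Ee_{T_\lambda} \text{ has the same law as } A_{a,b} .
\end{equation}

\section{The expected volume and quermassintegrals}
\label{sec:expectations}

In the two lemmas below, $j \geq 1$ is fixed and $0<a<b$ are \emph{arbitrary} real numbers. Define
\[ c := b-a-\frac j2, \quad I(a,b) := \EE \int_{K^j_{A_{a,b}}} (1+|x|^2)^c \ud x, \quad D(a,b) := \frac{2^{1-j}\sqrt\pi \, \Gamma(a) \Gamma(b+\frac12)}{\Gamma(\frac j2)\Gamma(b)\Gamma(b+1)} . \]
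When $a,b$ are given by~\eqref{eq:ab}, we have $c = (d-j-1)/2$, and~\eqref{eq:U-euclid} and~\eqref{eq:yor} show that
\begin{equation}
\label{eq:U-I}
\EE U_j(\Hh_{T_\lambda}) = I(a,b) .
\end{equation}
The first lemma covers the volume, for which $c=-1/2$.

\begin{lemma}
\label{lem:negative}
If $c<0$, then
\begin{equation}
\label{eq:negative}
I(a,b) = \frac{D(a,b)}{\Gamma(-c)} \int_{\RR^{j-1}} \psi_j(|y|) \, g_{a,b}(|y|) \ud y .
\end{equation}
\end{lemma}

\begin{proof}
We first express $I(a,b)$ as a mixture of the values $f_j(\rho)$. Write $A = A_{a,b}$. By Brownian scaling,
\[ I(a,b) = \EE \int_{K^j_1} \phi(|x|) \ud x, \text{ where } \phi(r) := \EE \bigl[ A^{j/2} (1+Ar^2)^c \bigr] . \]
The average of $\ee^{\ii \xi \cdot x}$ over the sphere $|\xi|=\rho$ is $\sum_{k \geq 0} (-\rho^2|x|^2/4)^k / (k! \, (j/2)_k)$, and $\EE [T^p] = 2^p \Gamma(1+p)$. So scaling and summation of the series give
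\[ f_j(\rho) = \EE \int_{K^j_1} \chi(\rho|x|) \ud x, \text{ where } \chi(r) := 2^{j/2-1} \Gamma(\tfrac j2) (j-r^2) \ee^{-r^2/2} . \]
We claim that, for almost every $r>0$,
\begin{equation}
\label{eq:mixture}
\phi(r) = \int_0^\infty h(\rho) \chi(\rho r) \ud\rho,
\end{equation}
where $h$ is the positive function
\[ h(\rho) := \frac{2^{1-j}\Gamma(a)\Gamma(a+1)}{\Gamma(\frac j2)\Gamma(-c)\Gamma(a+b+1)} \, \rho^{j-1-2b} \, \hyp (a,b;a+b+1;-\rho^{-2}) . \]
To see this, take $p$ in the strip $b-a < \operatorname{Re} p < \min(b,j/2)$, which is non-empty because $a>0$ and $c<0$. The beta integral, the gamma integral, and the Mellin transform of $\hyp$~\cite[(15.14.1)]{dlmf} give, respectively,
\begin{align*}
\int_0^\infty \phi(r) r^{j-2p-1} \ud r & = \frac{\Gamma(\frac j2-p)\Gamma(p+a-b)}{2\Gamma(-c)} \EE [A^p], \\
\int_0^\infty \chi(r) r^{j-2p-1} \ud r & = 2^{j-p-1} p \, \Gamma(\tfrac j2) \Gamma(\tfrac j2-p), \\
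\int_0^\infty h(\rho) \rho^{2p-j} \ud\rho & = \frac{2^{-j}\Gamma(a+1)}{\Gamma(\frac j2)\Gamma(-c)\Gamma(b)} \cdot \frac{\Gamma(b-p)\Gamma(p+a-b)\Gamma(p)}{\Gamma(1+a+p)} .
\end{align*}
All three integrals converge absolutely, and by~\eqref{eq:moments} the first is the product of the other two. Uniqueness of Mellin transforms proves~\eqref{eq:mixture}.

For real $p$ in the strip, $|\chi(r)|$ is at most a constant times $r^{2p-j}$. Also $\EE \int_{K^j_1} |x|^{2p-j} \ud x < \infty$, since $p>0$ and $\max_{s \leq 1} |\tW_s|$ has all moments. Thus Fubini's theorem applies, and
\begin{equation}
\label{eq:I-hf}
I(a,b) = \int_0^\infty h(\rho) f_j(\rho) \ud\rho .
\end{equation}

Euler's transformation~\cite[(15.8.1)]{dlmf} reads $\hyp(a,b;a+b+1;w) = (1-w) \hyp(b+1,a+1;a+b+1;w)$. Combined with Euler's integral, it gives
\[ h(\rho) = \frac{2^{1-j}\Gamma(a)}{\Gamma(\frac j2)\Gamma(-c)\Gamma(b)} \, \rho^{j-1} (1+\rho^2) \int_0^1 \frac{v^a(1-v)^{b-1}}{(\rho^2+v)^{b+1}} \ud v . \]
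The factor $1+\rho^2$ cancels the one in~\eqref{eq:fourier}. All integrands are now non-negative, and~\eqref{eq:I-hf} becomes
\begin{equation}
\label{eq:I-L}
I(a,b) = \frac{2^{2-j}\Gamma(a)}{\Gamma(\frac j2)\Gamma(-c)\Gamma(b)} \int_{\RR^{j-1}} \tau_j(|y|) \int_0^1 v^a(1-v)^{b-1} L(|y|,v) \ud v \ud y,
\end{equation}
where $L(\sigma,v) := \int_\sigma^\infty \rho^{-1} (\rho^2-\sigma^2)^{1/2} (\rho^2+v)^{-b-1} \ud\rho$. For $\sigma>0$, insert
\[ (\rho^2-\sigma^2)^{1/2} = \sigma \int_\sigma^\rho \frac{\rho^2 \ud u}{u^2 (\rho^2-u^2)^{1/2}}, \]
exchange the integrals, and substitute $w = (\rho^2-u^2)^{1/2}$ and then $s = \sigma/u$. The result is
\[ L(\sigma,v) = \int_\sigma^\infty \frac{\sigma}{u^2} \int_0^\infty \frac{\ud w}{(w^2+u^2+v)^{b+1}} \ud u = \frac{\sqrt\pi \, \Gamma(b+\frac12)}{2\Gamma(b+1)} \int_0^1 \Bigl( \frac{\sigma^2}{s^2}+v \Bigr)^{-b-1/2} \ud s , \]
and the final expression is also correct for $\sigma=0$. So~\eqref{eq:I-L} says that
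\[ I(a,b) = \frac{D(a,b)}{\Gamma(-c)} \int_0^1 \int_{\RR^{j-1}} \tau_j(|y|) \, g_{a,b}(|y|/s) \ud y \ud s . \]
Replacing $y$ by $sy$ and using~\eqref{eq:tau}, we obtain~\eqref{eq:negative}.
\end{proof}

For $c \geq 0$ the integral in~\eqref{eq:negative} diverges at the origin, so we subtract Taylor terms and continue analytically in $a$. Two beta integrals, first in $y$ and then in $v$, show that for $a \geq 0$ and integers $k \geq 0$ with $c < k < b+1-\frac j2$,
\begin{equation}
\label{eq:g-moments}
\int_{\RR^{j-1}} |y|^{2k} g_{a,b}(|y|) \ud y = \pi^{(j-1)/2} \bigl( \tfrac{j-1}{2} \bigr)_k \frac{\Gamma(b+1-\frac j2-k)}{\Gamma(b+\frac12)} \cdot \frac{\Gamma(k-c)\Gamma(b)}{\Gamma(a+\frac j2+k)} .
\end{equation}

\begin{lemma}
\label{lem:positive}
If $c \geq 0$ and $n = \lfloor c \rfloor+1$, then
\begin{equation}
\label{eq:positive}
\begin{split}
I(a,b) = {} & \frac{\omega_j \Gamma(a)}{2^j \Gamma(b+1)} \sum_{k=0}^{n-1} \psi_{j,k} \bigl( \tfrac{j-1}{2} \bigr)_k (-c)_k \frac{\Gamma(b+1-\frac j2-k)}{\Gamma(a+\frac j2+k)} \\
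& + \frac{D(a,b)}{\Gamma(-c)} \int_{\RR^{j-1}} \psi_j^{[n]}(|y|) \, g_{a,b}(|y|) \ud y ,
\end{split}
\end{equation}
where the last term is omitted if $j=1$.
\end{lemma}

\begin{proof}
Since $a>0$, we have $b>j/2$ and $1 \leq n < b+1-j/2$. Keep $b$ and $n$ fixed, and let $a$, and with it $c = b-a-j/2$, vary over the complex strip
\[ \Sigma := \{ a : \max(0, b-\tfrac j2-n) < \operatorname{Re} a < b \} . \]
This strip contains the original value of $a$. It also contains the real interval $(b-j/2,b)$, on which $c<0$. On that interval,~\eqref{eq:positive} follows from Lemma~\ref{lem:negative} and~\eqref{eq:g-moments}, because $\Gamma(k-c)/\Gamma(-c) = (-c)_k$. For $j=1$ the last term vanishes there, since $\psi_1^{[n]}(0)=0$. It remains to check that both sides are holomorphic on $\Sigma$.

On the right-hand side, $|\psi_j^{[n]}(\sigma)|$ is at most a constant times $\sigma^{2n}$ for all $\sigma \geq 0$. Also $|g_{a,b}| \leq g_{a',b}$ for real $a' \leq \operatorname{Re} a$. Since $\operatorname{Re} c < n$ on $\Sigma$, the case $k=n$ of~\eqref{eq:g-moments} provides an integrable majorant, locally uniformly in $a$.

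The left-hand side is
\[ I(a,b) = \int_0^1 a(1-u)^{a-1} \EE \bigl[ \varphi_c ( u/(2\gamma_b) ) \bigr] \ud u, \text{ where } \varphi_c(s) := \EE \int_{K^j_s} (1+|x|^2)^c \ud x \]
is entire in $c$. Fix $a' \in (0,b)$ and suppose that $\operatorname{Re} a \geq a'$. Then $|(1+|x|^2)^c|$ is bounded on $|x| \leq 1$, and is at most a constant times $|x|^{2(b-a')-j}$ elsewhere. By scaling, $|\varphi_c(s)|$ is at most a constant times $1+s^{b-a'}$. As $\EE [ \gamma_b^{a'-b} ] < \infty$, we again have a locally uniform integrable majorant. The identity theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quermass}]
Take $a,b$ as in~\eqref{eq:ab}. Combine~\eqref{eq:U-I} with Lemma~\ref{lem:negative} if $j=d$ (so that $n=0$), or with Lemma~\ref{lem:positive} if $j<d$. Since $\lambda=2ab$, we have $\lambda\Gamma(a)/\Gamma(b+1) = 2C_\lambda$, which gives the sum in~\eqref{eq:quermass}. For $j \geq 2$, pass to polar coordinates with $|y| = \sinh r$ in the remaining integral, and use~\eqref{eq:green}. This produces the integral in~\eqref{eq:quermass}, with coefficient
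\[ \frac{\lambda D(a,b)}{\Gamma(-c)} \cdot \omega_{j-1} \cdot \frac{2\pi^{d/2}\Gamma(a+1)}{\Gamma(b+\frac12)} = \frac{2^{3-j}\pi^{(d+1)/2}\omega_{j-1}C_\lambda^2}{\Gamma(\frac j2)\Gamma(-c)} = \frac{4\pi^{(d+j-1)/2}C_\lambda^2}{\Gamma(j-1)\Gamma(-c)}, \]
by the duplication formula. If $d-j$ is odd, then $c$ is a non-negative integer and $1/\Gamma(-c)=0$.

Now let $\lambda \downarrow 0$, so that $a \to 0$ and $b \to \nu$. The sum is continuous at $\lambda=0$, because $\nu+1-\frac j2-k = c+1-k \geq 1$ in each term. If the integral is present, then $n = c+\frac12$, so~\eqref{eq:g-moments} is finite for $(a,b,k) = (0,\nu,n)$. Since $G_\lambda \uparrow G_0$, dominated convergence applies. Hence $\lambda \EE U_j(\Hh_{T_\lambda})$ converges to the right-hand side of~\eqref{eq:quermass} at $\lambda=0$. Finally, $\EE U_j(\Hh_{T_\lambda})$ is the Laplace--Stieltjes transform of the non-decreasing function $t \mapsto \EE U_j(\Hh_t)$. Karamata's Tauberian theorem~\cite[Theorem~1.7.1]{bgt} shows that $t^{-1}\EE U_j(\Hh_t)$ has the same limit.
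\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:crofton} and~\eqref{eq:U-euclid}, $\EE S_t$ is $\omega_d/\kappa_{d-1}$ times the expected Euclidean volume of $K^{d-1}_{\Ee_t}$. The volume formula in~\eqref{eq:eldan}, in dimension $d-1$, gives the first equality in~\eqref{eq:surface}.

For the second, represent $B$ in the half-space model $\RR^{d-1} \times (0,\infty)$, with $o=(0,1)$. Its height has the law of $(\exp(W_s-\nu s))_{s \in \RP}$. Given the height process, its horizontal coordinate $X'_t$ is centred Gaussian with covariance $\Ee_t$ times the identity. On the other hand, a point at distance $r$ from $o$, in a direction making angle $\theta$ with the upward vertical, has horizontal coordinate of norm $\sin\theta/(\coth r-\cos\theta)$. The direction of $B_t$ is uniform and independent of $R_t$. Computing $\EE [ |X'_t|^{d-1} ]$ in both ways, we get
\[ \frac{2^\nu \Gamma(2\nu)}{\Gamma(\nu)} \EE [\Ee_t^\nu] = \frac{\omega_{d-1}}{\omega_d} \EE \int_0^\pi \frac{\sin^{2d-3}\theta \ud\theta}{(\coth R_t-\cos\theta)^{d-1}} = \frac{2^{d-1}\omega_{d-1}}{\omega_d} \EE Q_{d-2}(\coth R_t), \]
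which completes the proof of~\eqref{eq:surface}.

The first formula in~\eqref{eq:exp-time} follows from~\eqref{eq:surface}, \eqref{eq:yor}, and~\eqref{eq:moments} with $p=\nu$. The case $j=d$ of Theorem~\ref{thm:quermass} reads
\[ \lambda \EE V_{T_\lambda} = \frac{4\pi^{d-1}C_\lambda^2}{(d-2)!} \int_0^\infty \frac{G_\lambda(r)\Psi_d(r)}{\sinh^2 r} \ud r . \]
Since $\omega_{d-1}\omega_d = 2(2\pi)^{d-1}/(d-2)!$, this is the second formula in~\eqref{eq:exp-time}. By~\eqref{eq:green-def} and~\eqref{eq:Psi}, it can be rewritten as
\[ \int_0^\infty \ee^{-\lambda t} \EE V_t \ud t = \int_0^\infty \ee^{-\lambda t} \EE S_t \ud t \int_0^\infty \ee^{-\lambda s} \EE \vartheta_d(R_s) \ud s, \text{ for all } \lambda>0, \]
with all three integrals finite. Thus~\eqref{eq:volume} holds for almost every $t$. Its right-hand side is continuous, being the convolution of the continuous function $t \mapsto \EE S_t$ with a locally integrable function. Its left-hand side is monotone, so equality holds for every $t>0$.
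\end{proof}

\section{Growth rates and explicit evaluations}
\label{sec:asymptotics}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
We have $C_0 = 1/\Gamma(\nu)$. By Theorem~\ref{thm:quermass} and~\eqref{eq:exp-time}, both limits exist, $s_d$ is as stated, and $v_d/s_d = \omega_{d-1}\int_0^\infty G_0(r)\Psi_d(r) \sinh^{-2} r \ud r$. Exchanging integrals gives
\[ \int_0^u \frac{\Psi_d(r)}{\sinh^2 r} \ud r = \int_0^u v^{d-2} (\coth v-\coth u) \sinh v \ud v = \int_0^u v^{d-2} \frac{\sinh(u-v)}{\sinh u} \ud v = \frac{(d-2)! \, e_d(u)}{\sinh u} . \]
Therefore, by~\eqref{eq:green-special},
\begin{equation}
\label{eq:ratio}
\frac{v_d}{s_d} = \frac{2\omega_{d-1}}{\omega_d} (d-2)! \, J_d ,
\end{equation}
and the duplication formula gives~\eqref{eq:rates}. Since $1 \leq d! \, u^{-d} e_d(u) \leq \cosh u$ and $u/\sinh u = 1-u^2/6+O(u^4)$ as $u \to 0$, Laplace's method shows that $d! \, J_d \sim \sqrt{3\pi/(2d)}$. Also $\omega_{d-1}/\omega_d \sim \sqrt{d/(2\pi)}$, so~\eqref{eq:ratio} yields $v_d/s_d \sim \sqrt3/d^2$.

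The integrand of $J_d$ is even, is holomorphic on $|\operatorname{Im} u|<\pi$, and decays exponentially as $|\operatorname{Re} u| \to \infty$. Shifting the contour,
\begin{equation}
\label{eq:shift}
J_d = \frac12 \int_{-\infty}^\infty \frac{\operatorname{Re} [ \ii^d e_d(u-\ii\pi/2) ]}{\cosh^d u} \ud u .
\end{equation}
For even $d$, the numerator lies in $\QQ[u^2,\pi^2]$. For odd $d$, it is $\pm\cosh u$ plus an element of $\pi\QQ[u^2,\pi^2]$. Let $M_{k,m} := \int_\RR u^{2k} \cosh^{-m} u \ud u$. Integrating the identity $(\cosh^{-m})'' = m^2\cosh^{-m} - m(m+1)\cosh^{-m-2}$ against $u^{2k}$ gives
\[ m(m+1) M_{k,m+2} = m^2 M_{k,m} - 2k(2k-1) M_{k-1,m} . \]
Classically, $M_{k,1} \in \pi^{2k+1}\QQ$ and $M_{k,2} \in \pi^{2k}\QQ$. So $M_{k,m}$ lies in $\QQ[\pi^2]$ for even $m$ and in $\pi\QQ[\pi^2]$ for odd $m$, and $J_d \in \QQ[\pi^2]$ follows. Starting from $M_{0,1}=\pi$, $M_{1,1}=\pi^3/4$, $M_{0,2}=2$ and $M_{1,2}=\pi^2/6$, we find from~\eqref{eq:shift} that
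\[ J_2 = 1, \quad J_3 = \frac{\pi^2}{8}-1, \quad J_4 = \frac{\pi^2}{18}-\frac12, \quad J_5 = \frac23+\frac{\pi^2}{96}-\frac{\pi^4}{128}, \]
which gives the table.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Here $\nu=1$, so $\EE \Ee_t = t$ and~\eqref{eq:surface} gives $\EE S_t = 2\pi t$. By~\eqref{eq:exp-time} and~\eqref{eq:green-special},
\begin{equation}
\label{eq:three}
\EE V_{T_\lambda} = \frac{2\pi}{\lambda} \int_0^\infty \ee^{-\mu r} \, \frac{r\cosh r-\sinh r}{\sinh^3 r} \ud r = \frac{\pi}{\lambda} \int_0^\infty \ee^{-\mu r} (r \coth r)'' \ud r .
\end{equation}
Integrating by parts twice and expanding $\coth r = 1+2\sum_{k \geq 1} \ee^{-2kr}$ gives the stated series.

Let $H_r$ be the first passage time to $r$ of a real Brownian motion with drift $1$. Then $\lambda^{-2}\ee^{-\mu r}$ is the Laplace transform of $t \mapsto \ee^{-r}\EE (t-H_r)_+ = \ee^{-r} \int_0^t \PP(H_r \leq s) \ud s$. Integrating
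\[ \PP(H_r \leq s) = \Phi \Bigl( \frac{s-r}{\sqrt s} \Bigr) + \ee^{2r} \Phi \Bigl( -\frac{s+r}{\sqrt s} \Bigr) \]
shows that this function is the expression in square brackets in the corollary. Dividing~\eqref{eq:three} by $\lambda$ and inverting the transform, as in the proof of Theorem~\ref{thm:main}, gives the formula for $\EE V_t$.
\end{proof}

\appendix

\section{Fourier transform of the Euclidean hull}
\label{sec:fourier}

The proof below counts facets by cyclic shifts, as in~\cite{bb,vz}, for a Poisson sample of the path, as in~\cite{eldan}. It also uses the triangulation of a parallelotope by permutations, which is applied to random walk hulls in~\cite{bz}.

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
For $j=1$ we have $\PP(x \in K^1_T) = \ee^{-|x|}$, so $f_1(\rho) = 2/(1+\rho^2)$, as required. Suppose that $j \geq 2$.

Sample $\tW$ at time $0$ and at the points in $[0,T]$ of an independent Poisson process of rate $m$. This gives a random walk $\zeta_0=0,\zeta_1,\ldots,\zeta_N$, whose steps are distributed as $\tW$ at an exponential time of rate $m+\frac12$. Its length $N$ is independent of the steps, with $\PP(N=k) = (1-q)q^k$ for $q := m/(m+\frac12)$. The measure $\sum_{k \geq 1} k^{-1} q^k \PP(\zeta_k \in \cdot\,)$ has density
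\[ \ell_m(z) = \int_0^\infty (1-\ee^{-ms}) \, \frac{\ee^{-s/2}}{s} \cdot \frac{\ee^{-|z|^2/(2s)}}{(2\pi s)^{j/2}} \ud s . \]
As $m \to \infty$, this increases to the function $\ell(z)$ obtained by omitting the factor $1-\ee^{-ms}$.

Let $P_m := \conv\{\zeta_0,\ldots,\zeta_N\}$. Almost surely the points are in general position, and the divergence theorem gives
\begin{equation}
\label{eq:divergence}
\int_{P_m} \ee^{\ii\xi\cdot x} \ud x = \sum_{(F,u)} \frac{\xi\cdot u}{\ii\rho^2} \int_F \ee^{\ii\xi\cdot x} \ud x .
\end{equation}
Here $F$ is a simplex spanned by $j$ of the points, and $u$ is a unit normal to $F$ such that $x \mapsto x \cdot u$ attains its maximum over $P_m$ on $F$. If $N<j$, both sides vanish, since the sum is either empty or consists of two opposite terms.

The vertices of $F$ cut the walk into an initial block of length $k_0 \geq 0$, middle blocks of lengths $k_1,\ldots,k_{j-1} \geq 1$, and a final block of length $k_j \geq 0$. Condition on the total increments $\mathbf z = (z_1,\ldots,z_{j-1})$ of the middle blocks, and let $u$ be one of the two unit vectors orthogonal to them. The pair $(F,u)$ appears in~\eqref{eq:divergence} exactly when, in direction $u$, the initial block ends at its maximum and no other block rises above its own starting point. These events are conditionally independent. For the $l$th middle block the probability is $1/k_l$, because its steps are exchangeable and exactly one of their cyclic shifts has the required property.

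Now sum over the block lengths with weight $(1-q)q^{k_0+\cdots+k_j}$. The middle blocks contribute $\prod_l \ell_m(z_l)$. The initial and final blocks, joined together, form a walk of geometric length decomposed at its maximum. So, writing $\zeta^\star_m(u)$ for the point among $\zeta_0,\ldots,\zeta_N$ that is furthest in direction $u$,
\begin{equation}
\label{eq:facets}
\EE \int_{P_m} \ee^{\ii\xi\cdot x} \ud x = \int_{(\RR^j)^{j-1}} \sum_{u \perp \mathbf z} \frac{\xi\cdot u}{\ii\rho^2} \EE \bigl[ \ee^{\ii\xi\cdot\zeta^\star_m(u)} \bigr] \Bigl( \int_{F(\mathbf z)} \ee^{\ii\xi\cdot x} \ud x \Bigr) \prod_{l=1}^{j-1} \ell_m(z_l) \ud z_l ,
\end{equation}
where $F(\mathbf z) := \conv\{0,z_1,z_1+z_2,\ldots,z_1+\cdots+z_{j-1}\}$. All sums and integrals converge absolutely, since $\int |z| \ell_m(z) \ud z < \infty$.

The $(j-1)!$ simplices obtained by permuting the $z_l$ tile the parallelotope spanned by $\mathbf z$. Denote its $(j-1)$-dimensional volume by $[\mathbf z]$. By symmetry, the integral over $F(\mathbf z)$ in~\eqref{eq:facets} may be replaced by
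\[ \frac{[\mathbf z]}{(j-1)!} \prod_{l=1}^{j-1} \int_0^1 \ee^{\ii s \xi\cdot z_l} \ud s . \]
The linear Blaschke--Petkantschin formula~\cite[Theorem~7.2.1]{sw} states that, for integrable $\phi$,
\[ \int_{(\RR^j)^{j-1}} \sum_{u \perp \mathbf z} \phi(u,\mathbf z) \ud \mathbf z = \int_{\Sp^{j-1}} \int_{(u^\perp)^{j-1}} \phi(u,\mathbf z) \, [\mathbf z] \ud \mathbf z \ud u . \]
On $u^\perp$ we have $[\mathbf z]^2 = \det(\mathbf z)^2$. Expanding the two determinants shows that $\int \det(\mathbf z)^2 \prod_l w(z_l) \ud \mathbf z = (j-1)! \det \int zz^\top w(z) \ud z$ whenever $|z|^2 w(z)$ is integrable.

We apply these two identities to~\eqref{eq:facets} and let $m \to \infty$. In probability, $P_m \subseteq K^j_T$ converges to $K^j_T$ in Hausdorff distance, and $\zeta^\star_m(u)$ converges to the a.s.\ unique point $\zeta^\star(u)$ of $\tW[0,T]$ that is furthest in direction $u$. Since $K^j_T$ has finite expected volume and $\int_{u^\perp} |z|^2 \ell(z) \ud z < \infty$, dominated convergence gives
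\begin{equation}
\label{eq:det}
f_j(\rho) = \int_{\Sp^{j-1}} \frac{\xi\cdot u}{\ii\rho^2} \EE \bigl[ \ee^{\ii\xi\cdot\zeta^\star(u)} \bigr] \det \Bigl( \int_0^1 \int_{u^\perp} zz^\top \ee^{\ii s\eta\cdot z} \ell(z) \ud z \ud s \Bigr) \ud u ,
\end{equation}
where $\eta$ is the projection of $\xi$ onto $u^\perp$.

It remains to evaluate the two factors. First,
\[ \int_{u^\perp} (1-\cos(\eta\cdot z)) \ell(z) \ud z = \int_0^\infty \bigl( 1-\ee^{-s|\eta|^2/2} \bigr) \frac{\ee^{-s/2}}{\sqrt{2\pi s^3}} \ud s = \sqrt{1+|\eta|^2}-1 . \]
The inner matrix integral in~\eqref{eq:det} is the Hessian of this function at $s\eta$. It has eigenvalue $(1+s^2|\eta|^2)^{-3/2}$ in the direction of $\eta$, and eigenvalue $(1+s^2|\eta|^2)^{-1/2}$ in the $j-2$ orthogonal directions. Integrating over $s$ shows that the determinant in~\eqref{eq:det} equals $\tau_j(|\eta|)$.

Second, the maximum of $u \cdot \tW$ on $[0,T]$ is exponential with mean $1$. Given that it equals $x$, the time at which it is attained is distributed as the first passage time to $x$, conditioned to precede $T$. The component of $\tW$ in $u^\perp$ is independent of these variables, so
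\[ \EE \bigl[ \ee^{\ii\xi\cdot\zeta^\star(u)} \bigr] = \int_0^\infty \ee^{\ii x \xi\cdot u} \, \ee^{-x\sqrt{1+|\eta|^2}} \ud x = \frac{\sqrt{1+|\eta|^2}+\ii\,\xi\cdot u}{1+\rho^2} . \]
The part of the integrand in~\eqref{eq:det} that is odd in $u$ integrates to zero, leaving
\[ f_j(\rho) = \frac{1}{1+\rho^2} \int_{\Sp^{j-1}} \frac{(\xi\cdot u)^2}{\rho^2} \, \tau_j(|\eta|) \ud u . \]
Parametrize each of the hemispheres $\{ \pm \xi\cdot u>0 \}$ by the projection $y$ of $\rho u$ onto $\xi^\perp \cong \RR^{j-1}$. Then $|y|=|\eta|$, $(\xi\cdot u)^2 = \rho^2-|y|^2$, and $\ud u = \rho^{2-j}(\rho^2-|y|^2)^{-1/2} \ud y$, which gives~\eqref{eq:fourier}.
\end{proof}

\end{document}
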